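# Proximity Search in Polynomial Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Conte, Grossi, Marino, Uno and Versari used proximity search to solve fourteen maximal listing problems with polynomial delay and exponential space, and reduced the space to polynomial for three of them. We solve all fourteen in polynomial space: eleven with polynomial delay, and the other three in incremental polynomial time.

Our main tool is general. A directed solution graph can be traversed in polynomial space and incremental polynomial time whenever a path from the initial solution to any given solution is computable in polynomial time. This covers every proximity searchable problem whose proximity is efficiently computable, as well as the minimal keys of an implicational base. By a separate argument, we list the minimal feedback arc sets of a digraph with polynomial delay and polynomial space.

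## 1 Introduction

A maximal listing problem asks for all inclusion-maximal sets with a given property. The number $N$ of solutions may be exponential in the input size $n$, so efficiency is measured against the output. An algorithm has *polynomial delay* if it spends $n^{O(1)}$ time before the first output, between outputs, and after the last one. It runs in *incremental polynomial time* if, for every $j\ge1$, it outputs $j$ solutions or finishes within time $(jn)^{O(1)}$.

Many such algorithms traverse a directed graph whose nodes are the solutions. Proximity search [10, 12] builds solution graphs of polynomial out-degree, and the main theorem of [10] obtains polynomial delay for fourteen problems in this way. The traversal stores every solution it has seen. We show that none of these problems needs such a table.

**Theorem 1.** *Each of the fourteen problems of [10, Theorem 1] has a deterministic polynomial-space listing algorithm with the following time guarantee.*

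| problem | time | proof |
|---|---|---|
| maximal induced bipartite sg. (general, connected) | polynomial delay | [10] |
| maximal induced trees | polynomial delay | [10] |
| maximal connected edge-induced directed acyclic sg. | polynomial delay | §5.1 |
| maximal edge-induced bipartite sg. | polynomial delay | §7.1 |
| maximal chordal sg. (induced, connected induced, edge-induced) | polynomial delay | §7.2 |
| maximal induced proper interval sg. (general, connected) | polynomial delay | §8 |
| maximal connected obstacle-free convex hulls | polynomial delay | §9 |
| maximal connected induced directed acyclic sg. | incremental polynomial | §5.2 |
| maximal $k$-degenerate sg. (induced, edge-induced) | incremental polynomial | §6 |

*Here "sg." abbreviates subgraphs, and $k$ is fixed.*

The last three problems are handled by a result that uses no structure of the solutions. Call a problem *traceable* if it has a solution graph in which we can compute, in polynomial time, both the out-neighbors of a solution and a path leading to it from a fixed initial solution (Definition 4).

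**Theorem 2.** *Every traceable problem whose solutions are $b$-bit strings has:*

1. *a deterministic algorithm running in polynomial space and incremental polynomial time;*
2. *for each $1\le s\le 2^b$, a randomized algorithm that never errs, has delay $(sn)^{O(1)}$, and uses expected space $O(bN/s)+n^{O(1)}$.*

*The exponents do not depend on $s$.*

For these three problems we fall short of polynomial delay and polynomial space at the same time. Part 2 does keep polynomial delay while shrinking the table of [10] by any desired polynomial factor. Throughout, we make no attempt to match the degrees of the delays in [10].

### 1.1 Related Work

Reverse search [1] avoids the table by giving each solution a parent. For hereditary and connected-hereditary properties, parents can be obtained from the *input-restricted problem* [8, 11, 15]. This gives polynomial delay when that problem is solvable in polynomial time, which usually fails here. The polynomial-space variant of proximity search in [10] requires a commutable set system and a prefix-closed canonical order. Cao [4] extends solution graph traversal to further graph classes.

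The closest work is by Brosse, Limouzy and Mary [3]. They remove commutability, and prove that every proximity searchable *prefix-closed* ordering gives polynomial delay and polynomial space. Their parent of a solution is its predecessor on a canonical path. Lemma 6 below is their argument, restated so that one step may add several elements. The seven problems of Sections 7–9 are applications of it, and our contribution there is only to supply suitable orders and moves. The orders used in [10] for acyclic and degenerate subgraphs come with no such property, and predecessors on canonical paths may then form cycles. Theorem 2 needs no condition on the paths.

Schwikowski and Speckenmeyer [21] list minimal feedback vertex and arc sets with polynomial delay and exponential space. Polynomial delay with polynomial space is known for feedback vertex sets in tournaments [14]. For general digraphs, the input-restricted problem amounts to listing minimal separators or cuts, so [15] already leads to output-polynomial time in polynomial space; the point of Section 5.1 is the delay. Minimal keys can be listed with polynomial delay by storing all keys found [2, 17]. We know of no earlier output-polynomial algorithm in polynomial space for minimal keys or for maximal $k$-degenerate subgraphs.

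Capelli and Strozecki [5] observe that universal sequences traverse a solution graph in small space. This relies on undirected connectivity [19], whereas in our graphs the in-neighbors of a solution cannot in general be listed. Our proof of Theorem 2 borrows the cycle contraction of Chu and Liu [7] and Edmonds [13], universal hashing [6], and the recursive recomputation of clusters used in space-bounded connectivity [18, 23].

### 1.2 Overview

Section 2 fixes notation. Section 3 defines traceable problems and reconstructions, and Section 4 proves Theorem 2. Sections 5–9 treat the problems of Theorem 1.

## 2 Preliminaries

Sets with the required property are *feasible*, and the maximal ones are *solutions*. We write $A+x$ and $A-x$ for $A\cup\{x\}$ and $A\setminus\{x\}$. In the input graph $G$, $N(v)$ is the neighborhood of $v$, and $\mathrm{cc}_v(A)$ is the component of $v$ in $G[A]$. A digraph is connected if its underlying graph is. Digraphs have no loops.

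The function $\mathrm{comp}(A)$ extends a feasible set to a solution by adding single elements for as long as possible. This works for hereditary and connected-hereditary properties. It also works for chordal edge sets: if $A\subsetneq A'$ are chordal, then $A+e$ is chordal for some $e\in A'\setminus A$ [20].

**Lemma 3 (reverse search [1, 24]).** *Consider a tree with a known root. Suppose we can compute the parent of each other node, and for each node $S$ a list $\mathrm{cand}(S)$ of nodes that includes its children. Then the nodes can be listed while storing $O(1)$ such lists. Between outputs we compute $O(1)$ lists and the parents of their members.*

*Proof.* The children of $S$ are the distinct members of $\mathrm{cand}(S)$ whose parent is $S$. A depth-first traversal can therefore recompute the first child, next sibling and parent of its current node. Output nodes of even depth on entering them, and nodes of odd depth on leaving them. Then $O(1)$ moves separate consecutive outputs. ∎

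## 3 Traceable problems and reconstructions

**Definition 4 (traceable).** A listing problem whose solutions are $b$-bit strings is *traceable* if the following are computable in polynomial time:

1. a solution $S_0$;
2. for each solution $S$, a list $\mathrm{neighbors}(S)$ of solutions;
3. for each solution $T$, a sequence $\mathrm{path}(T)=(W_0,\dots,W_\ell)$ with $W_0=S_0$, $W_\ell=T$ and $W_j\in\mathrm{neighbors}(W_{j-1})$.

The pairs $(S,S')$ with $S'\in\mathrm{neighbors}(S)$ are the *arcs*, with tail $S$ and head $S'$.

In a proximity searchable problem [10], every solution $S\neq T$ has a neighbor with larger proximity to $T$, and the proximity is at most the size of the ground set. If it is computable in polynomial time, repeatedly moving to such a neighbor yields $\mathrm{path}(T)$. Thus Theorem 2 applies to all these problems.

For concrete problems we use a variant of the canonical reconstruction of [10].

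**Definition 5 (reconstruction).** A *reconstruction* for a maximal listing problem computes in polynomial time a solution $S_0$, lists $\mathrm{neighbors}(S)$ of solutions, and for each solution $T$ a chain $\emptyset=P_0\subseteq\dots\subseteq P_\ell=T$, such that:

**(R)** for every solution $S\supseteq P_{j-1}$, some member of $\mathrm{neighbors}(S)$ contains $P_j$.

We always include $S$ in $\mathrm{neighbors}(S)$. The reconstruction is *greedy* if the chain comes with labels $c_1,\dots,c_\ell$ from a totally ordered set, where $c_1,\dots,c_j$ determine $P_j$, and:

**(G)** if a solution $S\supseteq P_j$ has $c_1,\dots,c_{j-1}$ as its first labels, then it has a $j$-th label, which is at most $c_j$.

Condition (G) holds for every *priority rule*. Such a rule obtains $P_j$ by adding the element of $T\setminus P_{j-1}$ of best priority, with ties broken by id, where the priority of an element depends only on it and on $P_{j-1}$. The label is the pair (priority, id).

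**Lemma 6 (after [3]).** *A problem with a reconstruction is traceable. A problem with a greedy reconstruction can be listed with polynomial delay and polynomial space.*

*Proof.* Put $W_0=S_0$, and let $W_j$ be the first member of $\mathrm{neighbors}(W_{j-1})$ containing $P_j$. By maximality $W_\ell=T$, which proves the first claim.

In the greedy case, take the least $j$ with $W_j=T$ and let $\mathrm{key}(T)=(c_1,\dots,c_j)$. For $T\ne S_0$, define its parent to be $S=W_{j-1}$. Since $S\supseteq P_{j-1}$, condition (G) leaves two cases.

- The labels of $S$ begin with $c_1,\dots,c_{j-1}$. Then the path of $S$ begins with $W_0,\dots,W_{j-1}$, so $\mathrm{key}(S)$ is a proper prefix of $\mathrm{key}(T)$.
- The labels of $S$ first differ from those of $T$ at a position before $j$, where $S$ has the smaller label. Then $\mathrm{key}(S)$ either includes this position or is a proper prefix of $\mathrm{key}(T)$.

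In both cases $\mathrm{key}(S)$ precedes $\mathrm{key}(T)$ in dictionary order. Hence the parents form a tree rooted at $S_0$, and Lemma 3 applies with $\mathrm{cand}=\mathrm{neighbors}$. ∎

## 4 Traversing a solution graph in polynomial space

Fix a traceable problem. Let $q=n^{O(1)}$ be a power of two that is at least $16$, $n$, $b$, and the running times in Definition 4.

We define a spanning forest of the solution graph in rounds, without ever storing it. Each round multiplies the cost of querying the forest by $q^{O(1)}$, and divides the expected number of trees not containing $S_0$ by $q^{\Omega(1)}$. Since both factors are powers of $q$, the cost is polynomial in $N$ when only one tree remains.

### 4.1 Levels

A *level* is a set of arcs that forms a spanning forest when directions are ignored. Its trees are called *clusters*. Each cluster has a distinguished member, its *representative*, and $S_0$ represents the *root cluster*. A level answers three queries:

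- $\mathrm{rep}(S)$: the representative of the cluster of $S$;
- $\mathrm{adj}(S)$: the solutions adjacent to $S$ in the forest;
- $\mathrm{next}(S,S')$: for distinct $S,S'$ in one cluster, the solution after $S$ on the forest path to $S'$.

Level $0$ has no arcs. Clusters are named by their representatives.

Let $A$ be a nonempty set of non-root clusters, and let $T$ be the lexicographically least of their representatives. Then $\mathrm{path}(T)$ starts outside $A$ and ends inside it. Define $e(A)$ to be its last arc whose tail is outside $A$. The head of $e(A)$ lies in $A$. The cluster of its tail is the *target* of $A$. Both $e(A)$ and the target are found with at most $q$ rep queries.

### 4.2 Building the next level

Suppose some clusters, including the root cluster, are *marked*.

**Contraction.** Partition the unmarked clusters into *parts*, initially singletons. Each part points to the part or marked cluster containing its target. While the pointers contain a cycle, replace the parts on it by their union.

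Distinct cycles are disjoint, and contracting one leaves the others intact. By induction on the number of parts, the family of contracted cycles and the final partition do not depend on the order of contractions.

Let $D$ contain $e(A)$ for every part $A$ ever formed, singletons included, with one exception for each contracted cycle: omit the arc of the part on that cycle containing the least representative. By induction, the arcs of $D$ coming from the proper subparts of a part form a spanning tree on its clusters. The pointers of the final parts lead, without cycles, to marked clusters. Hence $D$ is a forest on the clusters with exactly one marked cluster in each tree. Write $\mu(C)$ for the marked cluster in the tree of $C$.

**Local search.** For an unmarked cluster $C$, maintain a path $A_1\to\dots\to A_r$ of parts, initially consisting of $\{C\}$. Repeatedly compute the target of $A_r$:

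- if it is marked, stop;
- if it lies in some $A_j$, contract $A_j,\dots,A_r$;
- otherwise append it as a singleton.

Let $E(C)$ be the set of unmarked clusters met, including $C$.

**Lemma 7.** *The search finds $\mu(C)$ and all arcs of $D$ with head in $E(C)$. These arcs form a tree on $E(C)\cup\{\mu(C)\}$. If $C'\in E(C)$, then $E(C')\subseteq E(C)$.*

*Proof.* The contractions of the search begin a valid contraction sequence. When it stops, the parts on its path lead to a marked cluster, so none of them can be contracted again. They are therefore the final parts between $C$ and $\mu(C)$, and their union is $E(C)$. By independence of the order, the search has formed all their subparts. As the head of $e(A)$ lies in $A$, the three claims follow. ∎

Call an unmarked cluster $C$ *far* if $|E(C)|\ge q^2$, and *near* otherwise. By Lemma 7, $E(C)$ contains only near clusters when $C$ is near.

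The next level adds to the current forest the arcs of $D$ whose head is in a near cluster. Thus each near cluster $C$ joins $\mu(C)$ and takes its representative. Far clusters are unchanged. The new representatives are exactly those of the marked and far clusters.

**Lemma 8.** *If marks are computable in $q^{O(1)}$ time, a query to the new level takes $q^{O(1)}$ queries to the old level and $q^{O(1)}$ further time and space.*

*Proof.* Abort any search that meets $q^2$ unmarked clusters. A search then forms fewer than $2q^2$ parts and makes $O(q^3)$ queries. One search answers $\mathrm{rep}(S)$.

For $\mathrm{adj}(S)$, start with the old answer. The search from the cluster of $S$ gives the new arcs with head $S$. The searches from the clusters of $\mathrm{neighbors}(S)$ give the new arcs with tail $S$. The list grows by $O(q^2)$ per level, and we will use only $O(q)$ levels.

For $\mathrm{next}(S,S')$, pass the query down if $S$ and $S'$ share an old cluster. Otherwise each of their old clusters is near or marked, and the searches reveal the path of $D$ between these clusters. Let $W$ be the endpoint of its first arc that lies in the old cluster of $S$. If $S=W$, return the other endpoint. If not, return the old $\mathrm{next}(S,W)$. ∎

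### 4.3 Choosing the marks

Let $K$ be the field with $q^6$ elements, and fix $H\subseteq K$ with $|H|=|K|/q$. Regard the bits of a solution $S$ as the coefficients of a polynomial $p_S$ of degree less than $q$. A *seed* is a triple $(\alpha,\beta,\gamma)\in K^3$. It marks the root cluster and every cluster whose representative $S$ satisfies
$$\beta\,p_S(\alpha)+\gamma\in H.$$
A sequence of $h$ seeds thus defines level $h$.

**Lemma 9.** *With independent uniform seeds, each solution $S\ne S_0$ is a representative at level $h$ with probability at most $q^{-h/2}$.*

*Proof.* Fix a level and a non-root cluster $C$. The next seed marks $C$ with probability $1/q$.

Run the search from $C$ with only the root cluster marked. The actual search follows the same steps until it meets a marked cluster. So $C$ can be far only if this reference search meets $q^2$ non-root clusters and the first $q^2$ of them are all unmarked. These clusters do not depend on the seed.

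Two of their polynomials agree at $\alpha$ with probability at most $\binom{q^2}{2}q/q^6\le 1/q$. For any other $\alpha$, their marks are pairwise independent, each with probability $1/q$. The number of marks then has mean $q$ and variance at most $q$. By Chebyshev's inequality it is zero with probability at most $1/q$.

Hence $C$ is marked or far with probability at most $3/q\le q^{-1/2}$. Representatives at one level are representatives at the previous one, so induction on $h$ finishes the proof. ∎

### 4.4 The algorithms

By Lemma 8, a query to level $h=O(q)$ takes time $q^{O(h+1)}$ and space $q^{O(1)}$. Apply Lemma 3 with parent $\mathrm{next}(S,\mathrm{rep}(S))$ and $\mathrm{cand}=\mathrm{adj}$. This lists any cluster from its representative with delay $q^{O(h+1)}$ and polynomial space.

*Proof of Theorem 2.* For part 1, run the following procedure, which may *announce* a solution many times.

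> For $h=0,1,2,\dots$, and for every sequence of $h$ seeds:
> 1. List the root cluster of level $h$, announcing each member $S$.
> 2. For each such $S$ and each $S'\in\mathrm{neighbors}(S)$, announce $\mathrm{rep}(S')$.
> 3. If all these representatives were $S_0$, halt.

If the procedure halts, the root cluster is closed under taking neighbors. It then contains every solution, so all solutions have been announced.

Suppose that phase $h$ ends without halting, and let $Z$ be the set of solutions announced during it. For *every* seed sequence, some member of $Z\setminus\{S_0\}$ is a representative at level $h$. Averaging over the sequences and using Lemma 9 gives $1\le |Z|\,q^{-h/2}$, that is,
$$|Z|\ge q^{h/2}. \tag{1}$$
Since $|Z|\le 2^b$, the procedure halts in a phase $h=O(b)$, and its space is polynomial.

Consider a moment in phase $h$ when $j\ge1$ distinct solutions have been announced. So far $O(q^{18h})$ seed sequences have been tried, and each has listed at most $j$ solutions. The time spent is therefore $j\,q^{O(h+1)}$. Applying (1) to phase $h-1$ gives $q^h\le qj^2$, which also holds when $h=0$. So the time is $(jq)^{O(1)}$.

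Finally, at the $t$-th announcement, rerun the procedure from the start, and output the solution only if it differs from the first $t-1$ announcements. This removes duplicates, at most squares the time, and keeps the space polynomial.

For part 2, draw $h=\lceil 2\log s/\log q\rceil$ random seeds. Keep a trie and a queue of representatives, both initially containing $S_0$. Repeatedly take a representative from the queue and output its cluster. After each output $S$, insert into both structures every new value $\mathrm{rep}(S')$ with $S'\in\mathrm{neighbors}(S)$.

The union of the listed clusters is closed under taking neighbors, so every solution is output exactly once. The delay is $q^{O(h+1)}=(sq)^{O(1)}$. By Lemma 9, the expected number of stored representatives is at most $1+N/s$. ∎

## 5 Maximal Connected Directed Acyclic Subgraphs

### 5.1 Edge-induced subgraphs

Components of $G$ can be treated separately. In a connected digraph, the maximal connected acyclic arc sets are exactly the maximal acyclic arc sets. Indeed, a set maximal in either sense is connected and spanning, since an arc joining two of its components, or reaching an uncovered vertex, creates no cycle. So we list maximal acyclic arc sets, whose complements are the minimal feedback arc sets.

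Add a vertex $r$ with an arc to every other vertex. The new arcs belong to all solutions.

**The order.** A *scan* is a depth-first search from $r$ that examines the out-arcs of each visited vertex in a fixed order, and accepts or rejects each of them. When it accepts an arc with an unvisited head, it descends to that head. The *stack* is the search-tree path from $r$ to the current vertex.

The scan *of a solution $T$* accepts exactly the arcs of $T$, and examines every arc once. The scans of two solutions coincide until one of them accepts an arc that the other rejects. We call the accepting solution *smaller*. This is a lexicographic order on strings of decisions.

For acyclic $P$, let $\mathrm{lex}(P)$ be the result of the scan that accepts an arc whenever it forms an acyclic set with $P$ and the arcs already accepted. This is the smallest solution containing $P$. Our root is $\mathrm{lex}(\emptyset)$.

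**The parent.** Let $T\ne\mathrm{lex}(\emptyset)$, and let $e_1,e_2,\dots$ be the arcs in the order in which its scan examines them. Take the least $t$ such that
$$P=T\cap\{e_1,\dots,e_t\}\quad\text{satisfies}\quad \mathrm{lex}(P)=T.$$
Then $z=e_t$ belongs to $T$. Call the arcs of $\{e_1,\dots,e_t\}\setminus T$ *missing*. For each missing arc $y$, the set $P+y$ has a cycle, because the scan computing $\mathrm{lex}(P)$ rejects $y$. An arc $x\in P$ *releases* $y$ if $P-x+y$ is acyclic.

The arc $z$ releases some missing arc. Otherwise the scan computing $\mathrm{lex}(P-z)$ would agree with that of $T$ on $e_1,\dots,e_t$. Its result would contain $P$ and hence equal $T$, contrary to the choice of $t$.

Let $r=u_0,u_1,\dots,u_{p-1}$ be the stack when $z$ is examined. For $1\le j<p$, let $x_j$ be the tree arc from $u_{j-1}$ to $u_j$, and put $x_p=z$. Choose the least $i$ such that $x_i$ releases a missing arc examined before $x_i$. We have just seen that $i=p$ qualifies. Define
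$$x=x_i,\qquad \mathrm{parent}(T)=\mathrm{lex}(P-x).$$

The parent is smaller than $T$. Its scan agrees with that of $T$ up to the first missing arc released by $x$, which precedes $x$, and it accepts that arc.

Removing $x$ rather than $z$ makes the released arcs recognizable.

**Lemma 10.** *Every missing arc $y$ released by $x$ enters one of $u_1,\dots,u_{i-1}$. If $y$ is examined before $x$, it enters $u_{i-1}$.*

*Proof.* First we show:

$(\ast)$ for $1\le j<p$, the only arc of $P$ entering $u_j$ is $x_j$.

An accepted arc into $u_j$ examined before $x_j$ would have visited $u_j$ earlier. One examined after $x_j$, and no later than $z$, has its tail reachable from $u_j$ in $T$, and would close a cycle.

Every cycle of $P+y$ contains both $y$ and $x$. Follow it backward from $u_{i-1}$. By $(\ast)$, it uses $x_{i-1},x_{i-2},\dots$ until it meets $y$. It must meet $y$, as no arc enters $r$. So $y$ enters some $u_j$ with $1\le j\le i-1$, and every cycle of $P+y$ contains $x_{j+1}$. Thus $x_{j+1}$ releases $y$.

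Suppose that $y$ is examined before $x$ and that $j<i-1$. By the choice of $i$, $y$ is examined after $x_{j+1}$. At that moment $u_j$ is on the stack, which gives a path from $u_j$ to the tail of $y$. This path consists of arcs of $P$ examined before $x$. Together with $y$ it forms a cycle in $P-x+y$, a contradiction. ∎

In particular, $i\ge2$.

**The candidates.** Given a solution $S$, try all arcs $x,x'$ and all integers $t$ up to the number of arcs. Run at most $t$ steps of the scan that accepts an arc $e$ exactly when all of the following hold:

1. $e\in S+x$;
2. the head of $e$ is not on the stack;
3. if $e$ enters the tail of $x$, then $e=x'$.

If the accepted set $P'$ is acyclic, put $\mathrm{lex}(P')$ in $\mathrm{cand}(S)$.

**Lemma 11.** $T\in\mathrm{cand}(\mathrm{parent}(T))$.

*Proof.* Let $S=\mathrm{parent}(T)$. Take $x$ and $t$ as in its definition, and $x'=x_{i-1}$. We show by induction that this scan repeats the first $t$ decisions of the scan of $T$. Let $e$ be the next arc.

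If $e\in P$, then condition 1 holds because $P-x\subseteq S$. Condition 2 holds because $T$ is acyclic, and condition 3 holds by $(\ast)$.

Now let $e$ be missing and satisfy condition 1. Then $P-x+e\subseteq S$, so $x$ releases $e$, and Lemma 10 applies. If $e$ precedes $x$, it enters $u_{i-1}$ and violates condition 3. If $e$ follows $x$, it enters one of $u_1,\dots,u_{i-1}$. These vertices stay on the stack through step $t$, so $e$ violates condition 2.

Hence $P'=P$ and $\mathrm{lex}(P')=T$. ∎

Parents and candidates are computable in polynomial time, so Lemma 3 gives the following.

**Theorem 12.** *Maximal Connected Edge-induced Directed Acyclic Subgraphs, and the minimal feedback arc sets of a digraph, can be listed with polynomial delay and polynomial space.*

### 5.2 Induced subgraphs

We use the order and moves of [10]. To order a solution $T$, begin with a source. Then alternate two kinds of rounds: append all unlisted descendants of the listed vertices in topological order, and append all unlisted ancestors in reverse topological order. Since $T$ is connected, every vertex is eventually listed.

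Before a descendant round, the listed set is closed under taking ancestors. Each vertex appended in that round therefore has an earlier in-neighbor and no earlier out-neighbor. Ancestor rounds are symmetric. Let $P_j$ be the prefixes of this order, which are connected.

The neighbors of $S$ are, for $v\notin S$,
$$\mathrm{comp}(\mathrm{cc}_v((S\setminus N^+(v))+v)),\qquad \mathrm{comp}(\mathrm{cc}_v((S\setminus N^-(v))+v)).$$
The sets being completed are acyclic, as $v$ is a sink or a source in them. If $P_j=P_{j-1}+v$, then one of $N^+(v)$ and $N^-(v)$ avoids $P_{j-1}$. So (R) holds, and Lemma 6 gives the following.

**Theorem 13.** *Maximal Connected Induced Directed Acyclic Subgraphs are traceable, so Theorem 2 applies to them.*

## 6 Maximal $k$-Degenerate Subgraphs and Minimal Keys

The vertices of a $k$-degenerate graph can be ordered in polynomial time so that each has at most $k$ earlier neighbors.

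In the induced case, let $P_j$ be the prefixes of such an order of $T$. As in [10], the neighbors of $S$ are the sets $\mathrm{comp}((S\setminus N(v))\cup Q+v)$, for $v\notin S$ and $Q\subseteq S\cap N(v)$ with $|Q|\le k$. The set being completed is $k$-degenerate, since $v$ can be eliminated first. Taking for $Q$ the earlier neighbors of $v$ in $T$ proves (R).

In the edge-induced case, order the vertices of the spanning subgraph $T$ in the same way. Let $P_j$ be the edges of $T$ among the first $j$ vertices. A neighbor of $S$ replaces all edges at one vertex by at most $k$ edges of $G$ at that vertex, and then applies comp. No edge of $P_{j-1}$ touches the $j$-th vertex, so (R) holds.

Minimal keys fit the same pattern. Given implications $A\to a$ on a set $U$, with $a\notin A$, a *key* is a set from which they derive all of $U$. Call complements of keys feasible. Following [17], the neighbors of $S$ are the sets $\mathrm{comp}((S\setminus A)+a)$, one for each implication. The set being completed is feasible, because its complement derives $a$ and then contains the key $U\setminus S$.

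Order a solution $T$ by reversing a derivation of its elements from $U\setminus T$. If $A\to a$ derives the $j$-th element, then $A$ avoids the prefix $P_j$. This proves (R).

**Theorem 14.** *Maximal Induced and Edge-induced $k$-Degenerate Subgraphs, for fixed $k$, and the minimal keys of an implicational base are traceable. In particular, they can be listed in incremental polynomial time and polynomial space.*

## 7 Maximal Bipartite and Chordal Subgraphs

In Sections 7–9 we give greedy reconstructions and apply Lemma 6. We write $P=P_{j-1}$, and $S$ is a solution containing $P$.

### 7.1 Edge-induced bipartite subgraphs

Give priority to edges that share a vertex with $P$. This rule finishes one component of $T$ before starting another. For each edge $e$ and each endpoint $v$ of $e$, form a neighbor of $S$ by deleting all edges at $v$, adding $e$, and applying comp.

Let $P_j=P+e$. If some endpoint of $e$ is untouched by $P$, the corresponding neighbor contains $P_j$. Otherwise both endpoints lie in one component of $P$. Since $P+e$ is bipartite, they are joined by a path of odd length in $P$. Then $S+e$ is bipartite, so $e\in S$ by maximality. This proves (R).

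### 7.2 Chordal subgraphs

*Maximum cardinality search* repeatedly selects a vertex with the most neighbors already selected; we break ties by id. In a chordal graph, the earlier neighbors of every vertex then form a clique [22]. In a connected graph, every prefix is connected. Chordal graphs have linearly many maximal cliques, which can be listed in polynomial time [20].

For induced subgraphs, this search is a priority rule. The neighbors of $S$ are the sets $\mathrm{comp}((S\setminus N(v))\cup Q+v)$, where $v\notin S$ and $Q$ is a maximal clique, possibly empty, of $G[S\cap N(v)]$. The set being completed is chordal because $v$ is simplicial in it. If $P_j=P+v$, some $Q$ contains the clique $P\cap N(v)$, which proves (R). For connected subgraphs, apply $\mathrm{cc}_v$ before comp.

For edge-induced subgraphs, run the search on the spanning subgraph $T$. Let $v_j$ be the $j$-th vertex and $Q_j$ its set of earlier neighbors. Let $P_j$ be the edges of $T$ among $v_1,\dots,v_j$, and use the label $(-|Q_j|,v_j,Q_j)$.

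Suppose a solution contains $P_j$ and has the same first $j-1$ labels. In it, $v_j$ is adjacent to all of $Q_j$. Its next label therefore has a larger set, or a set of equal size and a smaller vertex, or is identical. This proves (G).

To form a neighbor of $S$, choose a vertex $v$ and a maximal clique $Q$ of the spanning subgraph $S$ with $v$ removed. Replace the edges at $v$ by all edges of $G$ from $v$ to $Q$, and apply comp. Again $v$ is simplicial before completion. The set $Q_j$ is a clique of $P$, and no edge of $P$ touches $v_j$, so (R) holds.

**Theorem 15.** *Maximal Edge-induced Bipartite Subgraphs, and Maximal Induced, Connected Induced and Edge-induced Chordal Subgraphs, can be listed with polynomial delay and polynomial space.*

## 8 Maximal Induced Proper Interval Subgraphs

An *umbrella order* is a vertex order in which $x<y<z$ and $xz\in E$ imply $xy,yz\in E$. Proper interval graphs are exactly the graphs with such an order, and one can be found in polynomial time [16]. *Twins* are vertices with equal closed neighborhoods. A vertex between two twins in an umbrella order is their twin, and permuting twins preserves the umbrella property. In a connected proper interval graph, the sequence of twin classes is the same in all umbrella orders, up to reversal [9].

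Give priority to vertices with a neighbor in $P$. Then the next vertex $v$ has neighbors in at most one component of $G[P]$, and all prefixes of a connected solution are connected.

**Lemma 16.** *Let $G[S]$ be a proper interval graph and $v\notin S$. In polynomial time we can list subsets of $S+v$, each inducing a proper interval graph, with the following property. If $P\subseteq S$, $G[P+v]$ is a proper interval graph, and $v$ has neighbors in at most one component of $G[P]$, then some listed set contains $P+v$.*

*Proof.* We construct a suitable set from a constant number of guesses. The algorithm tries all guesses and keeps the results that induce proper interval graphs.

If $v$ has no neighbor in $P$, take $(S\setminus N(v))+v$. Otherwise let $C$ be the component containing its neighbors. Compute an umbrella order $\pi$ of $G[S]$. Let $\sigma$ be an umbrella order of $G[C+v]$ that lists the twin classes of $G[C]$ in the same sequence as $\pi$.

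If $v$ lies between two members of one class, the umbrella property makes it a twin of that whole class in $G[C+v]$. We may then move it to the end of the class. So assume that $v$ lies inside no class. Reversing both orders if necessary (one guess), assume also that $v$ is not first.

*Aligning the orders.* The closed neighborhood of $v$ is an interval of $\sigma$. So on each side of $v$, at most one class contains both neighbors and non-neighbors of $v$. For each such class, guess its first and last vertices $x,x'$ in $\pi$, and delete from $S$ every other vertex adjacent to exactly one of them. This deletes nothing from $P$, and turns the interval from $x$ to $x'$ into a set of twins. Sort this interval so that the neighbors of $v$ come last if the class is to the left of $v$, and first if it is to the right.

The resulting order $\pi'$ is an umbrella order. On $C$ it differs from $\sigma$ only by permuting twins of $G[C+v]$. Inserting $v$ at the same class boundary therefore gives an umbrella order of $G[C+v]$.

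*Inserting $v$.* In this last order, guess the predecessor $p$ of $v$, its successor $s$ if there is one, and its first and last neighbors. By connectivity, $p$ and $s$ are neighbors of $v$. Let $I$ be the interval of $\pi'$ from the first neighbor to the last. Delete:

- the neighbors of $v$ outside $I$, and the non-neighbors of $v$ inside $I$;
- the vertices after $I$ that are adjacent to $p$;
- if $s$ exists, the vertices strictly between $p$ and $s$, and the vertices before $I$ that are adjacent to $s$.

No vertex of $C$ is deleted, by the umbrella property of $G[C+v]$. The other components of $G[P]$ have no neighbor in $C+v$. They also avoid $I$, since a vertex lying between two vertices of the connected set $C$ is adjacent to $C$. So all of $P$ survives.

Insert $v$ directly after $p$. Its neighbors are now exactly the surviving vertices of $I$. Those on each side of $v$ form a clique, since the first neighbor is equal or adjacent to $p$, and the last is equal or adjacent to $s$ when $s$ exists.

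It remains to consider an edge $xz$ with $x<v<z$. The vertex $z$ is adjacent to $p$, so it lies in $I$, and in particular $s$ exists. Then $z\ge s$, so $x$ is adjacent to $s$ and also lies in $I$. Thus $x$ and $z$ are both adjacent to $v$, and the order is an umbrella order. ∎

Apply comp to the sets of Lemma 16, first taking $\mathrm{cc}_v$ in the connected case. The results are neighbors satisfying (R).

**Theorem 17.** *Maximal Induced and Connected Induced Proper Interval Subgraphs can be listed with polynomial delay and polynomial space.*

## 9 Maximal Connected Obstacle-free Convex Hulls

Here the vertices of $G$ are points in the plane. A set is feasible if it induces a connected graph and its convex hull avoids a given finite set of obstacles. We again give priority to vertices with a neighbor in $P$.

For $v\notin S$, consider the following sets:

- $\{v\}$ and $S+v$;
- for each $a,a'\in S$, possibly equal, the set consisting of $v$ and the points of $S$ in the cone with apex $v$ spanned by $a$ and $a'$.

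Keep those with obstacle-free hulls, and apply $\mathrm{cc}_v$ and comp to obtain the neighbors of $S$.

Let $P_j=P+v$. If $P$ is empty, use $\{v\}$. If $v\in\mathrm{conv}(P)$, use $S+v$. Otherwise $P$ lies in a cone of angle less than $\pi$, with apex $v$, spanned by some $a,a'\in P$.

Every ray of this cone meets the segment $aa'\subseteq\mathrm{conv}(S)$. So a segment from $v$ to a point of $\mathrm{conv}(S)$ in the cone is covered by $\mathrm{conv}(S)$ and the triangle $vaa'$. Both are obstacle-free, the triangle because it lies in $\mathrm{conv}(P_j)$. The set defined by $a,a'$ is therefore kept. It contains the connected set $P_j$, which proves (R).

**Theorem 18.** *Maximal Connected Obstacle-free Convex Hulls can be listed with polynomial delay and polynomial space.*

Together with [10, Theorem 2], which gives polynomial delay and polynomial space for the first three problems of the table, this completes the proof of Theorem 1.

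## 10 Conclusions

If paths from the initial solution can be computed, a solution graph can be traversed without a table of visited solutions, at the price of a polynomial slowdown in the number of outputs. No hereditary, commutable or prefix-closed structure is needed. For eleven of the fourteen problems of [10], the slowdown is only polynomial in the input size.

We have not settled whether polynomial delay and polynomial space can be achieved together for all traceable problems. The question remains open in particular for maximal $k$-degenerate subgraphs, maximal connected induced directed acyclic subgraphs, and minimal keys. The argument of Section 5.1 does not carry over directly to induced subgraphs: a chosen vertex brings all its arcs to other chosen vertices, so property $(\ast)$ fails.

## References

[1] D. Avis, K. Fukuda. Reverse search for enumeration. *Discrete Appl. Math.* 65, 1996.

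[2] K. Bérczi, E. Boros, O. Čepek, P. Kučera, K. Makino. Unique key Horn functions. *Theoret. Comput. Sci.* 922, 2022.

[3] C. Brosse, V. Limouzy, A. Mary. Polynomial delay algorithm for minimal chordal completions. ICALP 2022; arXiv:2107.05972.

[4] Y. Cao. Enumerating maximal induced subgraphs. ESA 2023; arXiv:2004.09885.

[5] F. Capelli, Y. Strozecki. On the complexity of enumeration. arXiv:1703.01928.

[6] J. L. Carter, M. N. Wegman. Universal classes of hash functions. *J. Comput. System Sci.* 18, 1979.

[7] Y. J. Chu, T. H. Liu. On the shortest arborescence of a directed graph. *Scientia Sinica* 14, 1965.

[8] S. Cohen, B. Kimelfeld, Y. Sagiv. Generating all maximal induced subgraphs for hereditary and connected-hereditary graph properties. *J. Comput. System Sci.* 74, 2008.

[9] X. Deng, P. Hell, J. Huang. Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs. *SIAM J. Comput.* 25, 1996.

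[10] A. Conte, R. Grossi, A. Marino, T. Uno, L. Versari. Proximity search for maximal subgraph enumeration. arXiv:1912.13446.

[11] A. Conte, R. Grossi, A. Marino, L. Versari. Listing maximal subgraphs satisfying strongly accessible properties. *SIAM J. Discrete Math.* 33, 2019.

[12] A. Conte, T. Uno. New polynomial delay bounds for maximal subgraph enumeration by proximity search. STOC 2019.

[13] J. Edmonds. Optimum branchings. *J. Res. Nat. Bur. Standards* 71B, 1967.

[14] S. Gaspers, M. Mnich. Feedback vertex sets in tournaments. arXiv:0905.0567.

[15] E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9, 1980.

[16] P. J. Looges, S. Olariu. Optimal greedy algorithms for indifference graphs. *Comput. Math. Appl.* 25, 1993.

[17] C. L. Lucchesi, S. L. Osborn. Candidate keys for relations. *J. Comput. System Sci.* 17, 1978.

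[18] N. Nisan, E. Szemerédi, A. Wigderson. Undirected connectivity in $O(\log^{1.5}n)$ space. FOCS 1992.

[19] O. Reingold. Undirected connectivity in log-space. *J. ACM* 55, 2008.

[20] D. J. Rose, R. E. Tarjan, G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5, 1976.

[21] B. Schwikowski, E. Speckenmeyer. On enumerating all minimal solutions of feedback problems. *Discrete Appl. Math.* 117, 2002.

[22] R. E. Tarjan, M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.* 13, 1984.

[23] V. Trifonov. An $O(\log n\log\log n)$ space algorithm for undirected st-connectivity. *SIAM J. Comput.* 38, 2008.

[24] T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII technical report, 2003.
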